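\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\genset}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Shortest words in transformation semigroups generated by digraphs:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each edge $(a,b)$ of a digraph $D$ on $n$ vertices determines a transformation that sends $a$ to $b$ and moves nothing else. The main theorem of a paper of Cameron, Castillo-Ramirez, Gadouleau and Mitchell asserts that word length in these generators is given by the Howie--Iwahori formula $n+\cycl(\alpha)-\fix(\alpha)$ exactly when $D$ is closed and has a local property ($\star$). As stated, this is false: there is a counterexample on five vertices. We show that the equivalence holds, for the same class of digraphs, once cyclic orbits are counted within strong components. The proof is short and self-contained, and needs neither the Howie--Iwahori theorem nor an analysis of the edges between components. From it we determine exactly which digraphs obey the original formula, and we recover the characterisation of those for which the length is $n-\fix(\alpha)$.
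\end{abstract}

\section{Introduction}

Let $n\ge2$, and write $\Sing_n$ for the semigroup of non-invertible transformations of $[n]:=\{1,\dots,n\}$, acting on the right. For $a\ne b$, the \emph{arc} $(a\to b)$ sends its \emph{tail} $a$ to its \emph{head} $b$ and fixes all other points. Howie \cite{H66} showed that the arcs generate $\Sing_n$. A digraph $D$ on $[n]$, always without loops or multiple edges, selects some of the arcs, and so gives a subsemigroup
\[ \genset{D}:=\genset{(a\to b):(a,b)\in E(D)}. \]
For $\alpha\in\genset{D}$, let $\ell(D,\alpha)$ be the length of a shortest word in these generators that expresses $\alpha$. The algebraic structure of $\genset{D}$ is the subject of \cite{EGM19,HNP17,YY06,YY09}; our concern is with $\ell(D,\alpha)$.

We write $N^+(v)$ for the set of out-neighbours of $v$, and $d_D(u,v)$ for the directed distance from $u$ to $v$. Paths are directed. A strong component is \emph{complete} if it has an edge from each of its vertices to each other one, and \emph{terminal} if no edge leaves it. The first notion below comes from \cite{YY09}, and the second from \cite{CCGM}.

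\begin{definition}
A digraph $D$ is \emph{closed} if the reverse of every edge on a directed cycle is also an edge. It has \emph{property} ($\star$) if every path $u,w,v$ with $d_D(u,v)=2$ satisfies $N^+(w)\cup N^+(v)\subseteq\{u,w,v\}$.
\end{definition}

A \emph{cycle} of a transformation $\alpha$ is a set $Z$ of at least two points that $\alpha$ permutes cyclically. It is a \emph{cyclic orbit} if no point outside $Z$ is mapped into $Z$. Let $\cycl(\alpha)$ count the cyclic orbits of $\alpha$, and $\fix(\alpha)$ its fixed points. For the complete digraph $K_n$, word length was determined by Howie and by Iwahori.

\begin{theorem}[\cite{H80,I77}]\label{th:HI}
Every $\alpha\in\Sing_n$ satisfies $\ell(K_n,\alpha)=n+\cycl(\alpha)-\fix(\alpha)$.
\end{theorem}

Cameron, Castillo-Ramirez, Gadouleau and Mitchell asked which other digraphs obey this formula. Their main theorem \cite[Theorem 2.5]{CCGM} states that a connected digraph does so if and only if it is closed and has property ($\star$).\footnote{Statements and numbering from \cite{CCGM} refer to the arXiv version of February 2016; we have not compared them with the journal text.} That statement cannot be proved, because its ``if'' part is false.

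\begin{example}\label{ex}
Let $D$ consist of $K_4$ together with a vertex $5$ and the edges $(5,i)$, $i\in[4]$. This digraph is connected and closed, and ($\star$) holds because no distance equals $2$. The transformation
\[ \alpha=\begin{pmatrix}1&2&3&4&5\\2&1&4&4&1\end{pmatrix}=(3\to4)(1\to3)(2\to1)(3\to2)(5\to1)\in\genset{D} \]
has one fixed point and, since $5\alpha=1$, no cyclic orbit. The formula therefore predicts length $4$. A word of length $4$ for $\alpha$ would use each of $1,2,3,5$ exactly once as a tail. Consider its first arc with tail in $\{1,2\}$. The head is not in $\{1,2\}$, as $1\alpha\ne2\alpha$. It is not $4$, which is never a tail, nor $5$, which no edge enters. So the head is $3$, and the only arc with tail $3$ must come later. This forces $3\alpha\in\{1\alpha,2\alpha\}$, a contradiction. Hence $\ell(D,\alpha)=5$.
\end{example}

In $K_5$ one saves an arc by using the vertex $5$ to exchange $1$ and $2$; in $D$ that vertex is out of reach. This suggests what should be counted. Note that $x\alpha$ is reachable from $x$ for all $\alpha\in\genset{D}$, so every cycle of $\alpha$ lies in a single strong component.

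\begin{definition}
Let $Z$ be a cycle of $\alpha\in\genset{D}$, and let $C$ be the strong component containing it. We call $Z$ \emph{isolated} if $\alpha$ maps no point of $C\setminus Z$ into $Z$. The number of isolated cycles of $\alpha$ is denoted by $\cycl_D(\alpha)$.
\end{definition}

Thus $\cycl_D(\alpha)\ge\cycl(\alpha)$, with equality when $D$ is strongly connected. The last displayed equality in the proof of \cite[Theorem 2.5]{CCGM} treats a count taken component by component as equal to $\cycl(\alpha)$, and this is the step that fails in Example~\ref{ex}. We know of no earlier correction, and of no other proof.

In Section~\ref{sec:C0} we prove that the closed digraphs with property ($\star$) are exactly those for which $\ell(D,\alpha)=n+\cycl_D(\alpha)-\fix(\alpha)$ throughout $\genset{D}$ (Theorem~\ref{th:C0}). In Section~\ref{sec:C1} we keep the original formula instead, and find the right class of digraphs (Theorem~\ref{th:C1}). In Section~\ref{sec:C2} we deduce \cite[Theorem 2.11]{CCGM}, which is true as stated. Connectedness is never assumed.

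The main simplification is to begin the word by merging certain pairs of points with equal images. After that, every point not on an isolated cycle needs at most one more arc, and a single rule handles all strong components. This removes the description of how components are joined \cite[Lemmas 2.3 and 2.4]{CCGM}, the four cases built on it \cite[Claim 2.7]{CCGM}, and the use of Theorem~\ref{th:HI}, which becomes a special case. Section~\ref{sec:C2} likewise needs no list of forbidden subdigraphs.

Several ingredients are due to \cite{CCGM}: following points through a word, treating components in reverse topological order, the test transformations for ($\star$), and the statements attributed below, all of which we prove. Rotating a cycle through a spare point is the classical device behind Theorem~\ref{th:HI}; it is also standard in the compilation of parallel assignments \cite{RSL08}.

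\section{Arc-generated semigroups with shortest possible words}

We read a word as a sequence of pebble moves. Initially \emph{pebble $x$} lies on vertex $x$, and the arc $(a\to b)$ moves everything on $a$ to $b$. Pebbles that meet stay together. The word expresses $\alpha$ if every pebble $x$ finishes at its \emph{destination} $x\alpha$.

\begin{lemma}\label{le:lower}
For every digraph $D$ on $[n]$ and every $\alpha\in\genset{D}$,
\[ \ell(D,\alpha)\ \ge\ n+\cycl_D(\alpha)-\fix(\alpha)\ \ge\ n+\cycl(\alpha)-\fix(\alpha)\ \ge\ n-\fix(\alpha). \]
\end{lemma}
\begin{proof}
Only the first inequality needs proof. In a word for $\alpha$, every non-fixed vertex occurs as a tail, so at least $n-\fix(\alpha)$ arcs are the first with their tail.

Let $Z$ be an isolated cycle, and let $(h\to z)$ be the last arc that moves a pebble of $Z$. After this arc, the pebbles of $Z$ occupy exactly $Z$ and $h$ is empty, so $z\in Z$ and $h\notin Z$. A pebble has walked from $Z$ through $h$ to $Z$, so $h$ is in the strong component of $Z$. If this arc were the first with tail $h$, it would move pebble $h$ too, giving $h\alpha=z$ and contradicting isolation. Each isolated cycle thus supplies a further arc. These arcs are distinct, as their heads lie on different cycles.
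\end{proof}

We characterise in turn the digraphs that always attain these bounds:
\begin{align}
\ell(D,\alpha)&=n+\cycl_D(\alpha)-\fix(\alpha) &&\text{for all }\alpha\in\genset{D}; \label{C0}\tag{\textbf{C0}}\\
\ell(D,\alpha)&=n+\cycl(\alpha)-\fix(\alpha) &&\text{for all }\alpha\in\genset{D}; \label{C1}\tag{\textbf{C1}}\\
\ell(D,\alpha)&=n-\fix(\alpha) &&\text{for all }\alpha\in\genset{D}. \label{C2}\tag{\textbf{C2}}
\end{align}
The last two labels are those of \cite{CCGM}.

\subsection{Digraphs satisfying condition (\ref{C0})}\label{sec:C0}

Say that $v$ is \emph{far} from $u$ if $v$ is reachable from $u$ but $v\notin\{u\}\cup N^+(u)$. Part (ii) of the next lemma is \cite[Lemma 2.2]{CCGM}.

\begin{lemma}\label{le:far}
Let $D$ be closed with property ($\star$).
\begin{description}
\item[(i)] If $v$ is far from $u$, then $d_D(u,v)=2$, and every path $u,w,v$ has $N^+(w)\subseteq\{u,v\}$ and $N^+(v)\subseteq\{w\}$.
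\item[(ii)] A strong component that is not complete is terminal, and is an undirected path on three vertices.
\end{description}
\end{lemma}
\begin{proof}
(i) The first four vertices of a shortest path of length at least $3$ would violate ($\star$). Also, $(v,u)$ is not an edge, since it would lie on the directed cycle $u,w,v$ and its reverse is not an edge. The inclusions now follow from ($\star$).

(ii) Take $u,v$ in the component with $v$ far from $u$, and a path $u,w,v$. Since $D$ is closed, $v,w,u$ is also a path and $u$ is far from $v$. Applying (i) to both paths gives $N^+(u)=N^+(v)=\{w\}$ and $N^+(w)=\{u,v\}$.
\end{proof}

The construction will use only two facts about $\alpha$; compare \cite[Claims 2.6 and 2.7]{CCGM}.

\begin{lemma}\label{le:alpha}
Let $D$ be closed with property ($\star$), and let $\alpha\in\genset{D}$.
\begin{description}
\item[(i)] If $u\alpha$ is far from $u$, there is a path $u,w,u\alpha$ with $w\alpha=u\alpha$.
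\item[(ii)] If a strong component $C$ contains a cycle of $\alpha$, then $C$ is complete and $C\setminus C\alpha\neq\emptyset$.
\end{description}
\end{lemma}
\begin{proof}
Fix a word for $\alpha$.

(i) We use Lemma~\ref{le:far}(i) repeatedly. Put $v=u\alpha$, and let $(w\to v)$ be the arc that first brings pebble $u$ to $v$. As $v\in N^+(w)\setminus N^+(u)$, the vertex $w$ is neither equal to $u$ nor far from $u$. So $u,w,v$ is a path.

Suppose that pebbles $u$ and $w$ never meet. Then pebble $w$ has left $\{w,v\}$ before this arc, and it can only have done so along $(w,u)$. Just after that move, pebble $u$ lies on some vertex $y\notin\{u,w,v\}$. Now $y$ is reachable from $w$ through $u$, hence far from $w$. Since $N^+(v)\subseteq\{w\}$, the path of length two from $w$ to $y$ is $w,u,y$, so $N^+(y)\subseteq\{u\}$. But pebble $u$ goes on to reach $v$, so $d_D(y,v)=3$, which is impossible. Therefore $w\alpha=u\alpha$.

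(ii) If $C$ were a terminal undirected path, then every generator, and hence $\alpha$, would act on $C$ preserving the order of the path. An order-preserving map has no cycle, so $C$ is complete by Lemma~\ref{le:far}(ii). The first arc with tail in $C$ either merges two pebbles of $C$ or removes one from $C$ for good. In both cases $|C\alpha\cap C|<|C|$.
\end{proof}

\begin{theorem}\label{th:C0}
For any digraph $D$ on $[n]$, these statements are equivalent:
\begin{description}
\item[(i)] $\ell(D,\alpha)=n+\cycl_D(\alpha)-\fix(\alpha)$ for every $\alpha\in\genset{D}$.
\item[(ii)] $D$ is closed and has property ($\star$).
\end{description}
\end{theorem}
\begin{proof}
Assume (i). If $v_0,\dots,v_k$ is a path and $(v_k,v_0)$ is an edge, then (cf.\ \cite[Lemma 2.3]{YY06})
\[ (v_0\to v_k)=\big((v_k\to v_0)(v_{k-1}\to v_k)\cdots(v_0\to v_1)\big)^k\in\genset{D}, \]
because the bracket sends $v_0$ to $v_1$ and rotates $v_1,\dots,v_k$. By (i) this arc has length $1$, so $D$ is closed.

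Suppose that ($\star$) fails for a path $u,w,v$ and a vertex $t\notin\{u,w,v\}$. Take
\[ \alpha:=(w\to t)(u\to w)(w\to v)\quad\text{or}\quad\alpha:=(w\to v)(v\to t)(u\to w)(w\to v), \]
according as $t\in N^+(w)$ or $t\in N^+(v)$. Either way, $\alpha$ has no cycle, $u\alpha=v$, and $v\alpha^{-1}\subseteq\{u,v\}$. By (i), some word for $\alpha$ has length $n-\fix(\alpha)$, and so repeats no tail. In it, pebble $u$ first moves to a vertex $x\notin\{u,v\}$. It later leaves by the only arc with tail $x$, which also moves pebble $x$. Hence $x\alpha=v$, a contradiction.

\medskip
Now assume (ii), and let $\alpha\in\genset{D}$. By Lemma~\ref{le:lower}, it is enough to express $\alpha$ using one arc for each non-fixed vertex and one more for each isolated cycle. We do this in two stages.

\medskip
\emph{Merging.} First, for each $u$ with $u\alpha$ far from $u$, apply $(u\to w)$, where $w$ is given by Lemma~\ref{le:alpha}(i). Then, for each non-isolated cycle $Z$, choose $w\notin Z$ in its strong component and $u\in Z$ with $u\alpha=w\alpha$, and apply $(u\to w)$. This arc is available because the component is complete, by Lemma~\ref{le:alpha}(ii).

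Let $U$ be the set of tails used. Every head $w$, and every vertex on a cycle of $\alpha$, has an edge to its image, so is not a tail of the first kind. A head of the second kind lies on no cycle of $\alpha$, so is not in $U$ at all. Thus we have used $|U|$ arcs, and the vertices of $U$ are now empty. Since each arc joined vertices with equal images, all pebbles on any vertex $x$ have destination $x\alpha$.

\medskip
\emph{Delivering.} Let $X$ be the set of non-fixed vertices that are neither in $U$ nor on an isolated cycle. No cycle of $\alpha$ is contained in $X$, so we may order $X$ so that $x\alpha$ precedes $x$ whenever both are in $X$. Treat the strong components one at a time, each after all the others reachable from it. For a component $C$, perform these steps.
\begin{description}
\item[(a)] For each $x\in X\cap C$, in order, apply $(x\to x\alpha)$. This arc is available because $x\notin U$.
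\item[(b)] Then, for each isolated cycle $z_1\mapsto z_2\mapsto\dots\mapsto z_k\mapsto z_1$ in $C$, apply
\[ (z_k\to h)(z_{k-1}\to z_k)\cdots(z_1\to z_2)(h\to z_1), \]
where $h$ is a chosen vertex of $C\setminus C\alpha$. By Lemma~\ref{le:alpha}(ii), $h$ exists and these $k+1$ arcs are available.
\end{description}

The resulting word has the required length, and it remains to check that it expresses $\alpha$. Call a vertex \emph{settled} if it is fixed by $\alpha$, lies in $U$, or has been treated as an $x$ in (a) or a $z_i$ in (b). We claim that, between steps,
\begin{quote}
the pebbles on a vertex $x$ have destination $x$ if $x$ is settled, and $x\alpha$ otherwise.
\end{quote}
This holds after merging.

A step in (a) preserves the claim, because $x\alpha$ is already settled. Indeed, if $x\alpha\notin C$, its component has been treated. If $x\alpha\in C$, then the definition of isolation keeps it off every isolated cycle, so it is fixed, in $U$, or earlier in $X\cap C$.

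In (b), the vertex $h\notin C\alpha$ is neither fixed nor on a cycle of $\alpha$, so it was emptied during merging or in (a). Since then, pebbles have been delivered only to $C\alpha$ and to components treated before $C$, so $h$ is still empty. The step therefore moves the pebbles on each $z_i$ to $z_i\alpha$, leaves $h$ empty, and changes nothing else. This also preserves the claim.

At the end every vertex is settled, so every pebble is at its destination.
\end{proof}

\begin{remark}
For $D=K_n$, both conclusions of Lemma~\ref{le:alpha} are immediate for every $\alpha\in\Sing_n$, and $\cycl_D=\cycl$. So the construction and Lemma~\ref{le:lower} also prove Theorem~\ref{th:HI}.
\end{remark}

\subsection{Digraphs satisfying condition (\ref{C1})}\label{sec:C1}

To return to the original formula, we need to know where isolated cycles can occur. Call a strong component $C$ \emph{large} if $|C|\ge4$, or if $|C|=3$ and $C$ is not terminal.

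\begin{lemma}\label{le:large}
Let $D$ be closed with property ($\star$). A strong component $C$ contains an isolated cycle of some element of $\genset{D}$ if and only if $C$ is large.
\end{lemma}
\begin{proof}
Let $Z\subseteq C$ be an isolated cycle of $\alpha$, and take $h\in C\setminus C\alpha$ by Lemma~\ref{le:alpha}(ii). Then $h\notin Z$ and $h\alpha\notin Z\cup\{h\}$. So $C$ contains the three or more vertices of $Z\cup\{h\}$, and a further vertex is reachable from them. Hence $C$ is large.

Conversely, a large component $C$ is complete by Lemma~\ref{le:far}(ii), and there are distinct $a,b,h\in C$ and an edge $(h,t)$ with $t\notin\{a,b,h\}$. Then
\begin{equation}\label{eq:sigma}
\sigma:=(h\to t)(a\to h)(b\to a)(h\to b)\in\genset{D}
\end{equation}
exchanges $a$ and $b$, sends $h$ to $t$, and fixes the rest. Its cycle $\{a,b\}$ is isolated.
\end{proof}

\begin{theorem}\label{th:C1}
For any digraph $D$ on $[n]$, these statements are equivalent:
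\begin{description}
\item[(i)] $\ell(D,\alpha)=n+\cycl(\alpha)-\fix(\alpha)$ for every $\alpha\in\genset{D}$.
\item[(ii)] $D$ is closed, has property ($\star$), and has no edge entering a large strong component from outside.
\end{description}
\end{theorem}
\begin{proof}
By Lemma~\ref{le:lower}, (i) holds if and only if (\ref{C0}) holds and $\cycl_D=\cycl$ on $\genset{D}$. By Theorem~\ref{th:C0}, we may therefore assume that $D$ is closed with property ($\star$), and decide when the two counts agree.

If no edge enters a large component, then no point is mapped into such a component from outside. By Lemma~\ref{le:large}, every isolated cycle is then a cyclic orbit.

Suppose instead that some $y\notin C$ has an edge into a large component $C$, and take $\sigma$ as in (\ref{eq:sigma}). Here $y\ne t$, since $y$ is not reachable from $C$. The vertex $a$ has at least two out-neighbours, so it is not far from $y$, by Lemma~\ref{le:far}(i). Thus $(y,a)$ is an edge. The only cycle of $\sigma(y\to a)$ is $\{a,b\}$, which is isolated but is not a cyclic orbit.
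\end{proof}

\begin{remark}
At least four vertices are reachable from a large component, so an entering edge requires $n\ge5$. Hence \cite[Theorem 2.5]{CCGM} is correct for $n\le4$, as well as for strongly connected digraphs and for acyclic ones, and Example~\ref{ex} has the fewest vertices possible.
\end{remark}

\subsection{Digraphs satisfying condition (\ref{C2})}\label{sec:C2}

The absence of large components is the property called ($\star\star$) in \cite{CCGM}, so for connected digraphs the next result is \cite[Theorem 2.11]{CCGM}.

\begin{theorem}\label{th:C2}
For any digraph $D$ on $[n]$, these statements are equivalent:
\begin{description}
\item[(i)] $\ell(D,\alpha)=n-\fix(\alpha)$ for every $\alpha\in\genset{D}$.
\item[(ii)] $D$ is closed, has property ($\star$), and has no large strong component.
\end{description}
\end{theorem}
\begin{proof}
By Lemma~\ref{le:lower}, (i) holds if and only if (\ref{C0}) holds and no element of $\genset{D}$ has an isolated cycle. Apply Theorem~\ref{th:C0} and Lemma~\ref{le:large}.
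\end{proof}

\end{document}
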